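# The Delivery-Time Cache-Memory Tradeoff of Broadcast-Relay Networks: A Two-Slot Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakar, Alameer, Chaaban, Sezgin and Paulraj determined the optimal normalized delivery time (NDT) of a network with one base station, $M$ cache-equipped full-duplex relays and $K$ users, whenever $K+M\le4$. Their proof rests on two subspace alignment schemes, which span 8 and 12 channel uses. We give a simpler, self-contained proof in which a single two-slot scheme replaces both. One user hears the same interference twice and subtracts it, and every other receiver only cancels terms that it already knows. The argument is the same for fading and for constant channels. We also give short proofs of the general converse and the general one-shot bound of the same authors.

## I. Introduction

Caches shorten wireless delivery in two ways. At a receiver, a cache creates opportunities for coded multicasting [4]. At a transmitter, it allows cooperative beamforming [5], [6]. A relay that requests files and also serves them can use its cache in both ways.

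Kakar et al. [1], extending [2], studied this situation for a base station (DeNB), $M$ relay nodes (RNs) and $K$ users (UEs). Their main result is the exact tradeoff between cache size and NDT for $K+M\le4$. Imperfect channel knowledge is treated in [3]. We know of no proof of the full tradeoff other than that of [1].

The hard part of that proof is the achievability of two corner points. For $(K,M)=(3,1)$, 16 symbols are precoded jointly over 8 channel uses. For $(K,M)=(2,2)$, 28 symbols are precoded over 12. Each scheme has its own zero-forcing map, alignment graph and list of precoders. Decoding requires $8\times8$ or $12\times12$ systems to be nonsingular, which is attributed to the time variation of the channel. Constant channels are referred to real interference alignment.

These schemes do not use one ability that the model grants: an RN may retransmit what it has heard. Using it makes both corner points easy. The ingredients are known from other networks. Overheard interference serves as side information in the work of Maddah-Ali and Tse [7]. Lee and Heath [8] reproduce an earlier interference pattern so that a receiver can subtract it. Relays are used to shorten alignment schemes in [9]–[11], and [1] itself asks whether such a two-phase design could handle constant channels.

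The contributions of this paper are as follows.

- In Section VI, one two-slot scheme gives both difficult corner points. It needs no alignment graph, no rank condition across slots and no time variation. This is the new step.
- In Sections IV and V, we prove the converse and the one-shot bound of [1] for all $K$ and $M$. The ideas there are those of [1], which builds on [4] and [5], and only the execution is shorter.
- We correct the printed tradeoff formula in one case (Remark 1). We also obtain part of the tradeoff for $(K,M)=(2,3)$ (Remark 3).

No result of [1] is assumed. We use only textbook probability and information theory.

**Notation:** We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Logarithms are to base 2. A channel use is called a *slot*.

## II. System Model and Latency Metric

We use the model of [1]. The DeNB holds $N\ge K+M$ independent uniform files $W_1,\dots,W_N$ of $L$ bits each. Receivers $1,\dots,K$ are the UEs, and receiver $K+m$ is RN$_m$. Each receiver requests one file.

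*a) Placement phase:* Before the requests and the channel are known, RN$_m$ stores $S_m=(S_{m,1},\dots,S_{m,N})$. Here $S_{m,n}$ is a function of $W_n$ and has at most $\mu L$ bits, where $\mu\in[0,1]$.

*b) Delivery phase:* In slot $t\in[T]$, the DeNB sends $x_0[t]$ and RN$_m$ sends $x_m[t]$. With $t$ suppressed, the outputs are

$$
y_k=g_kx_0+\sum_{m=1}^M h_{km}x_m+z_k\quad(k\in[K]),\qquad y_{K+m}=f_mx_0+z_{K+m}\quad(m\in[M]).
$$

The noises are i.i.d. $\mathcal{CN}(0,1)$. We abbreviate these equations to $y_j=\mathbf r_j\mathbf x+z_j$ and call $(\mathbf f,\mathbf g,\mathbf H)$ the *state* of the slot.

All nodes know the requests and the states up to the present slot. The DeNB's input is a function of the files. The input of RN$_m$ is a function of $S_m$ and its own past outputs. The duration $T$ may depend on the requests and the states, and each transmitter obeys $\mathbb E\sum_{t\le T}|x_m[t]|^2\le P\,\mathbb E[T]$. Each receiver decodes from its outputs and, if it is an RN, its cache.

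A state is *generic* if every $f_m$ is nonzero and every square submatrix of $[\mathbf g\ \mathbf H]$ is nonsingular. We assume that the states are i.i.d. over time, independent of the files and noises, and almost surely generic, with $\mathbb E\log(1+\|\mathbf r_j\|^2)<\infty$. This covers two cases at once:

- independent coefficients from a continuous distribution, redrawn in every slot;
- any constant generic channel, and hence almost every constant channel.

The moment condition only excludes links of infinite capacity.

**Definition 1 (NDT [5]).** A policy is *feasible* if, for all requests, every error probability tends to zero as $L\to\infty$. Its NDT is

$$
\delta(\mu)=\lim_{P\to\infty}\ \max_{\text{requests}}\ \limsup_{L\to\infty}\frac{\mathbb E[T]\log P}{L}.
$$

The infimum over feasible policies is $\delta^\star(\mu)$.

Two policies can be applied to complementary fractions of every file. This *memory sharing* shows that $\delta^\star$ is convex.

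## III. Main Results

The three theorems below are Theorems 1–3 of [1]. The first two hold for all $K$ and $M$.

**Theorem 1 (Lower bound).** Let $1\le s\le\min\{K,M+1\}$, $\bar s=M+1-s$ and $\bar s\le\ell\le M$. Then $\delta^\star(\mu)\ge\max\{1,\delta_{\rm LB}(\mu,\ell,s)\}$, where

$$
\delta_{\rm LB}(\mu,\ell,s)=\frac1s\left(K+\ell-\mu\left[\bar s(K+\ell-s)+\binom{\ell-\bar s+1}{2}\right]\right).\tag{1}
$$

The square bracket equals $\bar s\big(K-s+\frac{\bar s-1}{2}\big)+\frac{\ell(\ell+1)}2$, which is the form used in [1]. The proof is in Section IV.

**Theorem 2 (One-shot bound).** Let $\tau=\mu M$ be an integer, and put $\delta_{\rm MAN}=(M-\tau)/(\tau+1)$. Then

$$
\delta^\star(\mu)\le\max\left\{\delta_{\rm MAN},\ \frac{K+\delta_{\rm MAN}\mathbf 1_{K>\tau}}{\min\{K,\tau+1\}}\right\}.\tag{2}
$$

The proof is in Section V.

**Theorem 3 (Optimal tradeoff).** Let $K+M\le4$ and $Q=M^2+(K-3)(M-1)$. For all $\mu\in[0,1]$,

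$$
\delta^\star(\mu)=\max\left\{1,\ K+M-\mu M(K+M-1),\ \frac{K+M-\mu Q}{2},\ \frac{K+M-1-\mu(Q-M)}{2}\right\},\tag{3}
$$

where the last two terms are omitted if $K=1$.

*Proof.* The last three terms are $\delta_{\rm LB}(\mu,M,1)$, $\delta_{\rm LB}(\mu,M,2)$ and $\delta_{\rm LB}(\mu,M-1,2)$. So Theorem 1 gives the lower bound. By convexity, it remains to achieve the corner points of (3), which are as follows.

| $(K,M)$ | Right side of (3) | Corner points $(\mu,\delta)$ |
|---|---|---|
| $(1,1)$ | $2-\mu$ | $(0,2),\ (1,1)$ |
| $(2,1)$ | $3-2\mu$ | $(0,3),\ (1,1)$ |
| $(1,2)$ | $\max\{3-4\mu,\,1\}$ | $(0,3),\ (\frac12,1),\ (1,1)$ |
| $(1,3)$ | $\max\{4-9\mu,\,1\}$ | $(0,4),\ (\frac13,1),\ (1,1)$ |
| $(3,1)$ | $\max\{4-3\mu,\,\frac{4-\mu}2\}$ | $(0,4),\ (\frac45,\frac85)^\dagger,\ (1,\frac32)$ |
| $(2,2)$ | $\max\{4-6\mu,\,\frac{4-3\mu}2,\,\frac{3-\mu}2\}$ | $(0,4),\ (\frac49,\frac43)^\dagger,\ (\frac12,\frac54),\ (1,1)$ |

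Each unmarked point is (2) with $\tau\in\{0,1,M\}$. The two points marked $\dagger$ are achieved in Proposition 1 of Section VI. ∎

**Remark 1 (The case $K=1$).** The formula printed in [1, Theorem 3] keeps all four terms for $K=1$, although the last two come from $s=2$ and so require $K\ge2$. For $M\le2$ they are redundant. For $(K,M)=(1,3)$ they give $7/6$ at $\mu=1/3$, where (2) achieves $1$. The form (3) is therefore the correct one, and it agrees with Propositions 1–3 of [1].

## IV. Lower Bound (Converse) on the NDT

Let receiver $j$ request $W_j$. Put $W=(W_1,\dots,W_{K+\ell})$ and $S=(S_1,\dots,S_{\bar s})$. Let $Y$ collect all outputs of receivers $1,\dots,s$, and let $Y'$ collect all outputs of the other receivers.

Every information quantity in this section is conditioned on the state sequence and on the files outside $W$. Terms $o(L)$ refer to fixed $P$. We bound

$$
J=I(W;Y)+I(W;Y'\mid Y,S)
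$$

from below and from above.

### A. What the channel must carry

Reveal $Y,S,Y',S_{\bar s+1},\dots,S_\ell$ in this order. Together they allow $W$ to be decoded. The chain rule and Fano's inequality give

$$
(K+\ell)L\le J+\sum_{i=1}^{\bar s}H(S_i\mid Y)+\sum_{i=\bar s+1}^{\ell}H(S_i\mid Y,Y',S_1,\dots,S_{i-1})+o(L).
$$

If $W_1,\dots,W_n$ can be decoded from the conditioning, only $K+\ell-n$ components of $S_i$ remain uncertain. The entropy is then at most $(K+\ell-n)\mu L+o(L)$. Take $n=s$ in the first sum and $n=K+i-1$ in the second. The result is $J\ge s\,\delta_{\rm LB}L-o(L)$. Since also $J\ge I(W;Y)\ge sL-o(L)$,

$$
J\ge s\max\{1,\delta_{\rm LB}\}\,L-o(L).\tag{4}
$$

### B. What the channel can carry

Fix the state sequence, and with it $T$. Let $\hat J$ be the value of $J$ for this sequence, and let $Pp_t$ be the conditional mean of $\|\mathbf x[t]\|^2$.

Given the files and all earlier outputs, the inputs of a slot are determined. Hence $h(Y,Y'\mid W)=(K+M)T\log\pi e$. Since $S$ is a function of the files,

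$$
\hat J=h(Y)+h(Y'\mid Y,S)-(K+M)T\log\pi e.\tag{5}
$$

Expand the two entropies over slots and receivers. There are two bounds on the term that belongs to $y_j[t]$.

1. For every $j$, the second moment of $y_j[t]$ is at most $1+Pp_t\|\mathbf r_j\|^2$. The term is therefore at most $\log\big(\pi e(1+P\|\mathbf r_j\|^2)(1+p_t)\big)$.

2. For $j>s$, the conditioning includes $Y$, $S$ and the past of $Y'$. These determine $x_1[t],\dots,x_{\bar s}[t]$. The other $s$ inputs reach receivers $1,\dots,s$ through a nonsingular matrix. So there is a vector $\boldsymbol\alpha_j$, depending only on the state, such that $y_j-\sum_{k\le s}\alpha_{jk}y_k$ equals a known quantity plus $z_j-\sum_{k\le s}\alpha_{jk}z_k$. The term is therefore at most $\log\big(\pi e(1+\|\boldsymbol\alpha_j\|^2)\big)$.

Using $\log(1+p)\le2p$, we obtain

$$
\hat J\le\sum_{t\le T}\big(\varphi_t+2(K+M)p_t\big),\tag{6}
$$

where $\varphi_t$ is the following function of the state in slot $t$:

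$$
\varphi_t=\sum_{j\le s}\log\big(1+P\|\mathbf r_j\|^2\big)+\sum_{j>s}\log\big(1+\min\{P\|\mathbf r_j\|^2,\|\boldsymbol\alpha_j\|^2\}\big).
$$

As $P\to\infty$, we have $\varphi_t/\log P\to s$ almost surely. The moment condition allows dominated convergence, so $\mathbb E\varphi_1/\log P\to s$.

It remains to average (6), allowing $T$ to depend on the states. By the strong law of large numbers, $\sum_{t\le n}\varphi_t\le(\mathbb E\varphi_1+1)n+R$ for all $n$, where $R\ge0$ is almost surely finite and does not depend on $L$. Since $\hat J\le(K+M)L$, we may replace $R$ by $\min\{R,(K+M)L\}$, whose mean is $o(L)$. The power constraint gives $\mathbb E\sum_{t\le T}p_t\le(M+1)\mathbb E[T]$. Thus

$$
J\le\big(\mathbb E\varphi_1+1+2(K+M)(M+1)\big)\,\mathbb E[T]+o(L).
$$

Combine this with (4), divide by $L$, and let $L\to\infty$ and then $P\to\infty$. This proves Theorem 1. ∎

**Remark 2.** The counting in Section IV-A is that of [1]. There the missing outputs are rebuilt from noise realizations, using entropies of mixed discrete and continuous variables. Identity (5) replaces that step.

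## V. One-Shot Scheme: Multicasting with Zero-Forcing

### A. Linear schemes and beams

In a *linear scheme*, each file consists of $F$ complex symbols, of which each RN caches at most $\mu F$. For $T$ slots, every transmitter sends linear combinations of the symbols it holds and its past outputs. The coefficients depend causally on the states. We require that, without noise, every receiver almost surely recovers its file linearly.

Such a scheme consists of linear identities in the symbols, so it remains valid when requests coincide. We therefore describe schemes for distinct requests. The following routine fact is proved in the Appendix, and it lets us ignore noise.

**Lemma 1.** A linear scheme gives $\delta^\star(\mu)\le T/F$.

Without noise, all RNs hear the same signal $x_0$, up to nonzero factors. We treat them together as *listener* $0$, with output $x_0$. The UEs are listeners $1,\dots,K$.

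A *beam* for a symbol is a vector of coefficients with which its holders send it. The *gain* at a listener is the coefficient with which the symbol arrives there.

**Lemma 2.** If the DeNB and $n$ RNs know a symbol, they can give it any prescribed gains at up to $n+1$ listeners. With exactly $n+1$ listeners, the beam is unique.

*Proof.* By leaving some RNs silent, we may assume exactly $n+1$ listeners. If listener $0$ is not among them, the map from beams to gains is a square submatrix of $[\mathbf g\ \mathbf H]$. Otherwise it has the row $(1,0,\dots,0)$, and its determinant is, up to sign, an $n\times n$ minor of $\mathbf H$ (or $1$ if $n=0$). In both cases it is invertible. ∎

### B. Proof of Theorem 2

Put $\psi=\min\{K,\tau\}$ and $q=\min\{K,\tau+1\}$. We use the placement of [4]: for each set of $\tau$ RNs, every file has $q$ symbols cached by exactly that set. Then $F=q\binom M\tau$, and each RN holds a fraction $\mu$ of every file.

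Arrange the $KF$ symbols wanted by the UEs in a queue, with destinations $1,\dots,K,1,\dots,K,\dots$. Any $K$ or fewer consecutive entries then have distinct destinations.

In every slot below, at most $\tau+1$ listeners are addressed. Each symbol is sent with gain $1$ at its own listener and gain $0$ at the other addressed listeners. Lemma 2 makes this possible.

*First phase.* Spend $q$ slots on each set $\mathcal R$ of $\tau+1$ RNs. In each slot, send for every $m\in\mathcal R$ a new symbol that is wanted by RN$_m$ and cached by $\mathcal R\setminus\{m\}$. Also send the next $\psi$ entries of the queue, or as many as remain.

Each addressed UE hears its own symbol alone. The RNs hear the sum of the $\tau+1$ RN symbols, and each member of $\mathcal R$ has cached all terms but its own. After $q\binom M{\tau+1}=F\delta_{\rm MAN}$ slots, every RN has its file.

*Second phase.* The queue has $F(K-\psi\delta_{\rm MAN})^+$ entries left, which is a multiple of $q$. Send them $q$ at a time.

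Altogether,

$$
\frac TF=\delta_{\rm MAN}+\frac{(K-\psi\delta_{\rm MAN})^+}{q}=\max\left\{\delta_{\rm MAN},\ \frac{K+(q-\psi)\delta_{\rm MAN}}q\right\}.
$$

Since $q-\psi=\mathbf 1_{K>\tau}$, this is (2). ∎

## VI. NDT-Optimal Schemes for Special Instances: Repeat and Subtract

### A. The two-slot scheme

A symbol cached at one RN can be nulled at only one listener. So a single slot serves two listeners and leaves interference at a third. We let the third listener hear that interference one slot earlier, together with a symbol that it wants. The DeNB uses the earlier slot to send an uncached symbol as well.

**Lemma 3.** Let $u$ be an uncached symbol wanted by any one receiver. Two slots suffice to deliver $u$ together with the following.

1. If $(K,M)=(3,1)$: one cached symbol to each UE.
2. If $K=2$ and $M\ge2$: one cached symbol to each UE, and one symbol to each of two given RNs, each of these being cached at the other of the two.

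*Proof.* Let $A$ and $B$ be two UEs, named so that if a UE wants $u$, it is $B$. Let $a$ and $b$ be the cached symbols meant for them. Define a third listener $C$ and a signal $c$ as follows.

- In case 1, $C$ is the third UE and $c$ is its symbol.
- In case 2, $C$ is listener $0$ and $c=c_1+c_2$ is the sum of the two RN symbols.

Let $w$ be known to the DeNB and an RN, and let $X\in\{B,C\}$. Write $\langle w\rangle_X$ for $w$ sent by these two nodes with gain $1$ at $A$ and gain $0$ at $X$. Its gain at the remaining one of $B,C$ is nonzero, because by Lemma 2 only the zero beam vanishes at two listeners. A sum is sent term by term, each term with an RN that knows it.

The scheme is shown in the table. The DeNB chooses the signal $v$ as described below. Each $*$ is a known nonzero coefficient, and $\omega$ is a linear combination of the cached symbols being sent. In case 2, $*c$ stands for $*c_1+*c_2$.

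| Slot | Transmission | $A$ hears | $B$ hears | $C$ hears |
|---|---|---|---|---|
| 1 | $\langle a+b+c\rangle_C$, and the DeNB adds $v/g_A$ | $a+b+c+v$ | $*v+\omega$ | $*v$ |
| 2 | $\langle b\rangle_C+\langle c+v\rangle_B$ | $b+c+v$ | $*b$ | $*c+*v$ |

After slot 1, every RN knows $v$. In case 1, the RN removes $a,b,c$ from its output using its cache. In case 2, the RNs are listener $C$. Hence $v$ can be sent on a beam in slot 2.

Listener $A$ obtains $a$ by subtracting its two outputs. Listener $B$ reads $b$ in slot 2. Listener $C$ removes $v$ from its second output. In case 1 this leaves $c$. In case 2, each of the two RNs also removes the symbol it has cached, which leaves the one it wants.

All of this holds for any choice of $v$. If an RN wants $u$, take $v=u$. Otherwise choose $v$ so that $*v+\omega=u$, and $B$ reads $u$ in slot 1. This choice uses only the state of slot 1, so the scheme is causal. ∎

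### B. Achievability of the two corner points

**Proposition 1.** We have $\delta^\star(4/5)\le8/5$ for $(K,M)=(3,1)$, and $\delta^\star(4/9)\le4/3$ for $(K,M)=(2,2)$.

*Proof.* Split each file into $F=4M+1$ symbols. Each RN caches four, no symbol is cached twice, and one is uncached. There are four receivers, and each wants one uncached symbol. Apply Lemma 3 once for each of these symbols, which takes 8 slots.

For $(3,1)$, each UE has now received its uncached symbol and its four cached symbols. The RN has received the only symbol it lacked. So $T/F=8/5$.

For $(2,2)$, each RN has received its uncached symbol and the four symbols held by the other RN. Each UE still lacks four cached symbols. By Lemma 2, a slot can deliver one cached symbol to each of the two UEs, so four more slots suffice. So $T/F=12/9$. ∎

This completes the proof of Theorem 3.

**Remark 3 (A network with five receivers).** For $(K,M)=(2,3)$, we have $\delta^\star(\mu)=5-12\mu$ on $[0,5/18]$.

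The lower bound is $\delta_{\rm LB}(\mu,3,1)$, and Theorem 2 attains it at $\mu=0$. For $\mu=5/18$, take $F=18$. Each RN caches five symbols, no symbol is cached twice, and three are uncached. The receivers want 15 uncached symbols in all. Apply Lemma 3 once for each, using each pair of RNs five times. This also delivers the 15 cached symbols wanted by each UE and the 10 wanted by each RN. Hence $T/F=30/18=5-12\cdot\frac5{18}$, and convexity gives the rest of the interval.

## VII. Directions for Future Work

For $M=1$ and $K\ge4$, Theorem 1 has a corner at $\mu=(K+1)/(2K-1)$, whose achievability is left open in [2]. Lemma 3 does not settle it, because two transmitters can control only two listeners and the subtraction protects only one more.

Our beams also rely on exact channel knowledge. It is natural to ask how the two-slot scheme behaves under the imperfect channel knowledge of [3].

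## VIII. Conclusion

The optimal NDT for $K+M\le4$ follows from an entropy count, a zero-forcing schedule and one two-slot scheme. Once an RN retransmits a signal it has just heard, the two alignment constructions of [1] are no longer needed, and fading and constant channels are handled by the same proof.

## Appendix: Proof of Lemma 1

Split each file into $F$ equal subfiles, and encode each subfile into a codeword of length $n$. An RN caches the subfiles prescribed by the scheme, so it can compute their codewords. Run the scheme $n$ times, once for each codeword coordinate.

Fix a threshold $\Gamma$. In each run, all transmitters fall silent as soon as a channel or encoding coefficient exceeds $\Gamma$ in modulus. The receivers discard the run if this happens or if a decoding coefficient exceeds $\Gamma$. These events depend only on the states. The probability $\varepsilon_\Gamma$ of discarding a run tends to zero as $\Gamma\to\infty$.

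Every transmitted signal is now a combination of boundedly many symbols and noises, with bounded coefficients. Codewords of power $P/\kappa$ therefore meet the power constraint for large $P$, where $\kappa$ depends only on $\Gamma$ and the scheme.

In a retained run, linearity shows that each estimate equals the wanted symbol plus Gaussian noise, with no contribution from other symbols. This noise includes any noise forwarded by the RNs, and its variance is bounded independently of $P$.

Each wanted subfile thus passes through a memoryless Gaussian channel with erasures, whose state the receiver knows. The channel coding theorem gives a rate of $(1-\varepsilon_\Gamma)\log P-O_\Gamma(1)$ bits per run. The NDT is therefore at most $T/\big(F(1-\varepsilon_\Gamma)\big)$. Let $\Gamma\to\infty$. ∎
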